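\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\abs}{|}{|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Second-Order Term for Finite Sidon Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Tur\'an bound $N^{1/2}+N^{1/4}+1$ holds for Sidon subsets of any $N$-element cylinder $[1,n]\times H$, where $H$ is a finite abelian group. We prove that in this generality its second term has the correct order: for an infinite family of cylinders we find the maximum exactly, and it is $N^{1/2}+\frac12N^{1/4}+O(1)$. It follows that the analogue of Erd\H{o}s's conjectured bound $N^{1/2}+O(N^\varepsilon)$ is false for rectangles in $\Z^2$. We also disprove it for boxes with sides $N^{1/d+o(1)}$ in every dimension $d\ge3$, and for cubes in dimension four, where even the Erd\H{o}s--Tur\'an bound fails. The result on cylinders extends to $g$-thin Sidon sets for every fixed $g$. Erd\H{o}s's conjecture for intervals remains open.
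\end{abstract}

\section{Introduction}

A subset $\Ac$ of an abelian group is a \emph{Sidon set} if, for every $x\ne0$, the equation
\[ a-b=x,\qquad a,b\in\Ac, \]
has at most one solution. It is a \emph{$g$-thin Sidon set} if there are always at most $g$ solutions. For a finite subset $X$ of the group, let $R_g(X)$ be the largest size of a $g$-thin Sidon subset of $X$. We write $R(X)=R_1(X)$ and $R(N)=R([1,N])$, where $[1,N]=\{1,\dots,N\}$.

Erd\H{o}s and Tur\'an~\cite{et} proved in 1941 that $R(N)\le N^{1/2}+O(N^{1/4})$, and Lindstr\"om~\cite{lin69} obtained the explicit form
\begin{equation}\label{eq:et}
R(N)\le N^{1/2}+N^{1/4}+1.
\end{equation}
The constructions of Singer~\cite{singer} and Bose~\cite{bose} give $R(N)>N^{1/2}$ for infinitely many $N$. Whether a term of order $N^{1/4}$ is really present is a central question of the subject. Erd\H{o}s~\cite{erdos} offered a prize for deciding whether
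\begin{equation}\label{eq:conj}
R(X)\le \abs{X}^{1/2}+O_\varepsilon(\abs{X}^\varepsilon)\qquad\text{for every }\varepsilon>0
\end{equation}
when $X$ is an interval. The coefficient of $N^{1/4}$ in \eqref{eq:et} has been lowered to $0.998$ by Balogh--F\"uredi--Roy~\cite{bfr}, to $0.99703$ by O'Bryant~\cite{ob}, to $0.98183$ by Carter--Hunter--O'Bryant~\cite{cho}, to $0.9435$ by Hou--Zhao~\cite{hz}, and to $0.94304$ by Carter--O'Bryant--Tao~\cite{cot}.

The same question has been asked in $\Z^d$. Lindstr\"om~\cite{lin72} showed that $R([1,n]^d)\le n^{d/2}+O(n^{d^2/(2d+2)})$ and raised the possibility that the error is $O(1)$. Cilleruelo~\cite{cil} refuted this for $d=2$, with an error of order $\log n\log\log\log n$ for infinitely many $n$. As far as we know, no boxes of any fixed dimension have been shown to violate \eqref{eq:conj}.

We give such boxes, and we show that the exponent $1/4$ is sharp in a setting where the Erd\H{o}s--Tur\'an argument applies without loss. A \emph{cylinder} is a set $X=[1,n]\times H$ in $\Z\times H$, where $H$ is a finite abelian group; its \emph{rows} are the sets $\{i\}\times H$. The bound \eqref{eq:et} holds for every cylinder with $N$ elements. In Section~\ref{sec:one} we determine $R(X)$ for an infinite family of cylinders and find that
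\[ R(X)=N^{1/2}+\tfrac12N^{1/4}+O(1). \]
Thus an argument that remains valid in the presence of $H$ cannot bring the coefficient below $1/2$. Limits for a particular smoothing scheme are proved in~\cite{cot}; the obstruction here consists of actual Sidon sets.

The same sets violate \eqref{eq:conj} for rectangles in $\Z^2$. In Section~\ref{sec:more} we show that \eqref{eq:conj} fails for boxes with all sides $N^{1/d+o(1)}$ in each dimension $d\ge3$, and that
\[ R([1,n]^4)\ge n^2+2n-1 \]
whenever $n+1$ is an odd prime. Section~\ref{sec:thin} treats $g$-thin Sidon sets. We do not settle \eqref{eq:conj} for intervals, and nothing here improves the known bounds on $R(N)$.

Each construction takes a classical Sidon set in a finite group and cuts the group open along rows that the set misses. This idea is due to Erd\H{o}s--Graham--Ruzsa--Taylor~\cite{egrt} and Cilleruelo~\cite{cil}, whose empty rows come from quadratic nonresidues modulo a prime and each gain a bounded amount. We use subfields to obtain a single empty row with about $N^{3/4}$ elements. The finite field phenomenon behind it is classical, and is an instance of uniform cyclotomy~\cite{bmw}; the contribution here is its use in the extremal problem. We prove the cases we need.

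\subsection{The Erd\H{o}s--Tur\'an Equality on a Cylinder}

O'Bryant~\cite{ob} recast the Erd\H{o}s--Tur\'an argument as an identity with two nonnegative slack terms, and this was extended to $g$-thin sets in~\cite{cho}. Their proof carries over to cylinders.

\begin{theorem}\label{thm:equality}
Let $\Ac\subseteq[1,n]\times H$ be a $g$-thin Sidon set with $k$ elements, let $M=\abs{H}$, and let $T$ be a positive integer. Write $A_i=\abs{\Ac\cap([i-T+1,i]\times H)}$, and let $\rho(j,h)$ count the pairs $(a,b)\in\Ac^2$ with $a-b=(j,h)$. Then
\[ \frac{k^2T^2}{n+T-1}+V+S=gMT^2+(k-g)T, \]
where
\[ V=\sum_{i=1}^{n+T-1}\left(A_i-\frac{kT}{n+T-1}\right)^2,
\qquad
S=\sum_{\substack{(j,h)\ne(0,0)\\ \abs{j}<T}}(T-\abs{j})\bigl(g-\rho(j,h)\bigr). \]
\end{theorem}

\begin{proof}
Each element of $\Ac$ is counted by $T$ of the numbers $A_1,\dots,A_{n+T-1}$. Hence $\sum A_i=kT$ and $\sum A_i^2=k^2T^2/(n+T-1)+V$. Two elements whose rows differ by $j$ are counted together by $\max\{0,T-\abs{j}\}$ of the $A_i$. Since $\sum_{\abs{j}<T}(T-\abs{j})=T^2$, we also have
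\[ \sum A_i^2=kT+\sum_{\substack{(j,h)\ne(0,0)\\ \abs{j}<T}}(T-\abs{j})\rho(j,h)=kT+g(MT^2-T)-S. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:upper}
If a cylinder with $n$ rows and $N$ elements contains a $g$-thin Sidon set with $k\ge1$ elements, then
\begin{align}
gN&\ge k^2-n(k-g),\label{eq:short}\\
k&\le (gN)^{1/2}+(gN)^{1/4}+1.\label{eq:general}
\end{align}
\end{corollary}

\begin{proof}
Both $V$ and $S$ are nonnegative, so $T=1$ gives \eqref{eq:short}. Next put $\tau=(nk/(gM))^{1/2}$ and $T=\lceil\tau\rceil$. Then
\[ k^2\le(n+T-1)\left(gM+\frac kT\right)\le(n+\tau)\left(gM+\frac k\tau\right)=\left(\sqrt{gN}+\sqrt k\right)^2. \]
With $y=(gN)^{1/4}$, this says that $k-\sqrt k\le y^2$. The function $t-\sqrt t$ is increasing for $t\ge1$ and exceeds $y^2$ at $t=y^2+y+1$, which proves \eqref{eq:general}.
\end{proof}

\section{Using One Empty Row}\label{sec:one}

This section is devoted to our main result.

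\begin{theorem}\label{thm:main}
Let $r$ be a prime power, let $M=(r-1)(r^2+1)$, and let $X=[1,r]\times\Z/M\Z$. Then $R(X)=r^2$ if $r$ is even, and $r^2-1\le R(X)\le r^2$ if $r$ is odd. In particular, with $N=\abs{X}$,
\[ R(X)=N^{1/2}+\tfrac12N^{1/4}+O(1). \]
\end{theorem}

We need two standard lemmas. A map between abelian groups is called \emph{affine} if it is a homomorphism followed by a translation.

\begin{lemma}\label{lem:pull}
Let $\phi\colon G'\to G$ be an affine map that is injective on a finite set $X\subseteq G'$. If $\Bc\subseteq G$ is a $g$-thin Sidon set, then so is $X\cap\phi^{-1}(\Bc)$. Consequently $R_g(X)\ge\abs{\Bc\cap\phi(X)}$.
\end{lemma}

\begin{proof}
Distinct pairs from $X\cap\phi^{-1}(\Bc)$ with a common nonzero difference are sent to distinct pairs from $\Bc$ with a common difference. The latter is nonzero because $\phi$ is injective on $X$.
\end{proof}

\begin{lemma}[Bose~\cite{bose}]\label{lem:bose}
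For a prime power $q$, the set
\[ \Bc_q=\{x\in\F_{q^2}: x+x^q=1\} \]
is a Sidon set with $q$ elements in the multiplicative group $\F_{q^2}^*$. No quotient of two distinct elements of $\Bc_q$ lies in $\F_q$.
\end{lemma}

\begin{proof}
The trace $x\mapsto x+x^q$ is an $\F_q$-linear surjection onto $\F_q$, so $\abs{\Bc_q}=q$ and $0\notin\Bc_q$. Suppose that $y$ and $zy$ lie in $\Bc_q$, with $z\ne1$. Substituting $y^q=1-y$ in $zy+z^qy^q=1$ gives
\[ (z-z^q)y=1-z^q\ne0. \]
Thus $z\notin\F_q$, and $z$ determines $y$.
\end{proof}

Below, $\gamma$ denotes a generator of $\F_{q^2}^*$, and $\nu(x)=x^{q+1}$ is the norm, a surjective homomorphism from $\F_{q^2}^*$ to $\F_q^*$.

The point of the proof is that when $q=r^2$, the group $\F_{q^2}^*$ has a subgroup of index $r+1$ which $\Bc_q$ essentially avoids, although an average coset contains about $r$ of its elements. In a cylinder we may discard that subgroup and keep the other $r$ cosets as rows.

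\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=r^2$ and $H=\nu^{-1}(\F_r^*)$. This subgroup has index $(q-1)/(r-1)=r+1$ in $\F_{q^2}^*$, so it is cyclic of order $M$. We identify $X$ with $[1,r]\times H$.

Suppose $x\in\Bc_q\cap H$. Then $x$ is a root of
\[ (Y-x)(Y-x^q)=Y^2-Y+\nu(x), \]
a quadratic polynomial over $\F_r$. Every such polynomial has its roots in $\F_{r^2}=\F_q$. Hence $x^q=x$, and so $2x=1$. It follows that $\Bc_q\cap H$ is empty if $r$ is even, and has at most one element if $r$ is odd.

The homomorphism
\[ \phi\colon\Z\times H\to\F_{q^2}^*,\qquad \phi(i,h)=\gamma^ih, \]
maps $X$ bijectively onto $\F_{q^2}^*\setminus H$. Lemmas~\ref{lem:pull} and~\ref{lem:bose} now give the lower bounds.

For the upper bound, note that $N=r^4-r^3+r^2-r$. If $X$ contained a Sidon set with $r^2+1$ elements, then \eqref{eq:short} would give
\[ N\ge(r^2+1)^2-r^3=r^4-r^3+2r^2+1, \]
which is false. The last assertion follows from $N^{1/2}=r^2-r/2+O(1)$ and $N^{1/4}=r+O(1)$.
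\end{proof}

For even $r$, the slack in Theorem~\ref{thm:equality} can be accounted for completely. With $T=1$ we get $V+S=r-2$. By Lemma~\ref{lem:bose}, the $r-2$ elements of $\F_r^*\setminus\{1\}\subseteq H$ do not occur as quotients, so $S\ge r-2$. Therefore $V=0$, and every row contains exactly $r$ points of our set.

\begin{corollary}\label{cor:rect}
There are arbitrarily large rectangles $X\subseteq\Z^2$ with
\[ R(X)\ge\abs{X}^{1/2}+\tfrac12\abs{X}^{1/4}-O(1). \]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:pull} to $X=[1,r]\times[1,M]$ and the map that reduces the second coordinate modulo $M$.
\end{proof}

It is worth seeing why this does not reach intervals. For even $r$, taking logarithms to the base $\gamma$ turns $\Bc_q$ into a Sidon set modulo $r^4-1$ with no multiple of $r+1$. The set thus avoids an arithmetic progression of length about $N^{3/4}$. If the difference of this progression were coprime to the modulus, a dilation would turn it into an interval, and \eqref{eq:conj} would fail in $\Z$. But $r+1$ divides $r^4-1$.

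\section{More Empty Rows}\label{sec:more}

The rectangles of Corollary~\ref{cor:rect} have sides of about $N^{1/4}$ and $N^{3/4}$. We now show that such unequal sides are not needed to violate \eqref{eq:conj}. First we pass to smaller subfields, which give several consecutive empty rows. Then we find empty rows in four directions at once.

\subsection{Generalizing the Construction}

\begin{lemma}\label{lem:rows}
Let $s\ge2$ be a power of $2$, let $m\ge2$ and $1\le w\le m-1$ be integers, and put
\[ q=s^m,\qquad n_1=\frac{q-1}{s-1}-w,\qquad n_2=(s-1)(q+1),\qquad N=n_1n_2. \]
Then
\[ R([1,n_1]\times[1,n_2])\ge q\ge N^{1/2}+\frac{w(s-1)}2\ge N^{1/2}+\frac w2\left(N^{1/(2m)}-1\right). \]
\end{lemma}

\begin{proof}
Let $D=(q-1)/(s-1)$ and $H=\nu^{-1}(\F_s^*)$. Then $H$ has index $D$ and order $n_2$, and is generated by $\gamma^D$. Let $\Tr$ denote the trace from $\F_q$ to $\F_s$.

If $x\in\Bc_q$, then $x^q=x+1$ and $\nu(x)=x^2+x$. Writing $q=2^\ell$, the trace of $\nu(x)$ from $\F_q$ to $\F_2$ is
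\[ \sum_{i=0}^{\ell-1}(x^2+x)^{2^i}=x^q+x=1. \]
By transitivity of the trace,
\begin{equation}\label{eq:trace}
\Tr(\nu(x))\ne0\qquad\text{for all }x\in\Bc_q.
\end{equation}

Since $w<m$, the $w$ equations
\[ \Tr\bigl(\lambda\,\nu(\gamma)^{-j}\bigr)=0,\qquad 0\le j<w, \]
which are linear over $\F_s$, have a nonzero solution $\lambda\in\F_q$. Choose $z$ with $\nu(z)=\lambda$. Because $\nu(H)=\F_s^*$, the function $\Tr\circ\,\nu$ vanishes on each coset $z\gamma^{-j}H$ with $0\le j<w$. By \eqref{eq:trace}, the set $\Bc_q$ lies in the union of the remaining cosets, namely $z\gamma^iH$ with $1\le i\le D-w$. The affine map $(i,j)\mapsto z\gamma^{i+Dj}$ takes $[1,n_1]\times[1,n_2]$ bijectively onto this union, so Lemma~\ref{lem:pull} gives the first inequality.

The second is the inequality of arithmetic and geometric means, applied to
\[ N=\bigl(q-1-w(s-1)\bigr)(q+1). \]
The third follows from $N<q^2=s^{2m}$.
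\end{proof}

For fixed $m$ and $s\to\infty$ we have $n_2/n_1\sim N^{1/m}$. Thus, for any $\delta>0$, the bound \eqref{eq:conj} already fails among rectangles whose sides have ratio at most $N^\delta$. In higher dimensions we can remove this power of $N$ by factoring $n_1$ and $n_2$.

\begin{theorem}\label{thm:boxes}
Fix $d\ge3$. Let $m=2$ if $4\mid d$, and otherwise let $m$ be the least odd prime factor of $d$. There is a sequence of boxes $X\subseteq\Z^d$, with $N=\abs{X}\to\infty$ and every side of length $N^{1/d+o(1)}$, such that
\[ R(X)\ge N^{1/2}+\tfrac12\left(N^{1/(2m)}-1\right). \]
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:rows} with $w=1$ and $s=2^{t!}$, where $t\to\infty$. By the choice of $m$, the number $a=d(m-1)/(2m)$ is an integer with $0<a<d$, and
\[ n_1=\frac{s(s^{m-1}-1)}{s-1}=N^{a/d+o(1)},\qquad n_2=(s-1)(s^m+1)=N^{(d-a)/d+o(1)}. \]

We first check that the largest prime factor $P$ of $N$ is $N^{o(1)}$. Put $v=2m(m-1)\,t!$. Every odd prime factor of $N$ divides $2^v-1=\prod_{e\mid v}\Phi_e(2)$, where $\Phi_e$ is the $e$th cyclotomic polynomial. Each factor satisfies $\Phi_e(2)\le3^{\varphi(e)}\le3^{\varphi(v)}$, where $\varphi$ is Euler's function. The claim follows because $v=O(\log N)$ and
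\[ \frac{\varphi(v)}v\le\prod_{p\le t}\left(1-\frac1p\right)\to0. \]

List the prime factors of $n_1$ with multiplicity. For $0\le j\le a$, let $K_j$ be the largest product of an initial segment of this list that does not exceed $n_1^{j/a}$. Then $K_0=1$, $K_a=n_1$, and $n_1^{j/a}/P<K_j\le n_1^{j/a}$. The quotients $L_j=K_j/K_{j-1}$ are therefore integers of size $N^{1/d+o(1)}$. The affine map
\[ (x_1,\dots,x_a)\mapsto1+\sum_{j=1}^a(x_j-1)K_{j-1} \]
is a bijection from $\prod_{j=1}^a[1,L_j]$ to $[1,n_1]$. Splitting $n_2$ into $d-a$ factors in the same way, we obtain a box $X\subseteq\Z^d$ and an affine map that takes it bijectively to $[1,n_1]\times[1,n_2]$. Lemmas~\ref{lem:pull} and~\ref{lem:rows} finish the proof.
\end{proof}

In dimension three the sides can even be asymptotically equal. Taking $m=3$ and $w=2$ in Lemma~\ref{lem:rows} and splitting $n_2$ as above, we find that the box with sides
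\[ s^2+s-1,\qquad s^2-1,\qquad s^2-s+1 \]
contains a Sidon set with $s^3\ge N^{1/2}+N^{1/6}-1$ elements.

\subsection{Combining Four Directions}

To obtain exact cubes, we replace Bose's set by the parabola over $\F_{p^2}$. We again use the fact that quadratics over a finite field split in its quadratic extension.

\begin{theorem}\label{thm:cube}
If $n+1$ is an odd prime, then $R([1,n]^4)\ge n^2+2n-1$.
\end{theorem}

\begin{proof}
Let $p=n+1$ and $F=\F_{p^2}$, and let $\Tr$ be the trace from $F$ to $\F_p$. The parabola $\{(x,x^2):x\in F\}$ is a Sidon set in the additive group $F^2$. Indeed, if $x\ne y$, then $x-y$ and $x^2-y^2$ determine $x+y$, and hence $x$ and $y$.

The kernel of $\Tr$ is $\delta\F_p$ for some $\delta\ne0$. Call $\alpha\in F^*$ \emph{good} if $\alpha/\delta$ is not a square in $F$. Every element of $\F_p$ is a square in $F$. So if $\alpha$ is good and $z\ne0$, then $\alpha z^2\notin\delta\F_p$; that is,
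\begin{equation}\label{eq:aniso}
\Tr(\alpha z^2)\ne0.
\end{equation}
There are $(p^2-1)/2>p-1$ good elements, so we can choose two of them, $\alpha$ and $\beta$, that form a basis of $F$ over $\F_p$. Define $\Psi\colon F^2\to\F_p^4$ by
\[ \Psi(x,y)=\bigl(\Tr(\alpha y),\ \Tr(\beta y),\ \Tr(\alpha(y-2x+1)),\ \Tr(\beta(y-2x+1))\bigr). \]
The trace form is nondegenerate, so $\Psi(x,y)$ determines $y$ and $y-2x+1$. As $p$ is odd, $\Psi$ is an affine bijection, and the image of the parabola is a Sidon set in $\F_p^4$. Its points are
\[ \bigl(\Tr(\alpha x^2),\ \Tr(\beta x^2),\ \Tr(\alpha(x-1)^2),\ \Tr(\beta(x-1)^2)\bigr),\qquad x\in F. \]
By \eqref{eq:aniso}, all four coordinates are nonzero when $x\notin\{0,1\}$. Reduction modulo $p$ maps $[1,n]^4$ bijectively onto $(\F_p\setminus\{0\})^4$, so Lemma~\ref{lem:pull} gives
\[ R([1,n]^4)\ge p^2-2=n^2+2n-1. \qedhere \]
\end{proof}

With $N=n^4$, this lower bound is $N^{1/2}+2N^{1/4}-1$. Expansion in base $n$ and Lemma~\ref{lem:pull} show that $R([1,n]^4)\ge R(n^4)$ for every $n$. Comparing with \eqref{eq:et}, we see that the two sides differ by at least $n-2$ whenever $n+1$ is an odd prime. So the second-order term for cubes in $\Z^4$ differs from that for intervals, whatever the latter turns out to be.

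\section{\texorpdfstring{$g$-Thin Sidon Sets}{g-Thin Sidon Sets}}\label{sec:thin}

A $g$-thin Sidon set of $k$ integers has diameter at least $g^{-1}\bigl(k^2-(2-\varepsilon)k^{3/2}\bigr)-O(k)$. This was proved with $\varepsilon=1/(50g^2)$ in~\cite{cho} and with $\varepsilon=0.11$ in~\cite{cot}. The next theorem shows that for cylinders, with the number of elements in place of the diameter, no $\varepsilon>1$ is admissible for any $g$. We use the familiar device of passing to a quotient by a subgroup of order $g$.

\begin{theorem}\label{thm:thin}
Let $g$ be a positive integer and $r$ a prime power with $r\equiv1\pmod g$. Let $X=[1,r]\times C$, where $C$ is cyclic of order $(r-1)(r^2+1)/g$, and put $N=\abs{X}$. Then $r^2-1\le R_g(X)\le r^2$. In particular,
\[ R_g(X)=(gN)^{1/2}+\tfrac12(gN)^{1/4}+O(1), \]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Take $q=r^2$ and $H$ as in the proof of Theorem~\ref{thm:main}, and let $\Gamma$ be the subgroup of order $g$ in $\F_r^*$. Since $\nu(x)=x^2$ for $x\in\F_r^*$, we have $\Gamma\subseteq H$, and we may identify $C$ with $H/\Gamma$.

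By Lemma~\ref{lem:bose}, the projection from $\F_{q^2}^*$ to $\F_{q^2}^*/\Gamma$ is injective on $\Bc_q$. A nontrivial coset of $\Gamma$ has $g$ elements, each of which is a quotient of two elements of $\Bc_q$ in at most one way. Hence the image of $\Bc_q$ is a $g$-thin Sidon set with $r^2$ elements, at most one of which lies in $H/\Gamma$. The homomorphism $(i,h\Gamma)\mapsto\gamma^ih\Gamma$ maps $X$ bijectively onto the complement of $H/\Gamma$, and Lemma~\ref{lem:pull} gives $R_g(X)\ge r^2-1$.

We have $gN=r^4-r^3+r^2-r$. A $g$-thin Sidon subset with $r^2+1$ elements would force $gN\ge(r^2+1)^2-r^3$ by \eqref{eq:short}, which is false. The asymptotic formula follows as before.
\end{proof}

For each $g$ there are infinitely many primes $r\equiv1\pmod g$, so the exponent $1/4$ in \eqref{eq:general} is sharp for every fixed $g$. As in Corollary~\ref{cor:rect}, the lower bound passes to rectangles in $\Z^2$.

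Erd\H{o}s's problem is the case in which $H$ is trivial, so it is natural to ask how small $H$ can be in a cylinder that violates \eqref{eq:conj}. The proof of Lemma~\ref{lem:rows} applies equally to $[1,n_1]\times H$, and gives examples with $\abs{H}\sim N^{1/2+1/(2m)}$ for every fixed $m\ge2$. It cannot go below $N^{1/2}$, since discarding a row gains only about $\abs{H}/(2N^{1/2})$. Does \eqref{eq:conj} fail for some family of cylinders with $\abs{H}\le N^{0.499}$?

\end{document}
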